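\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}
\begin{document}

\title{Exact dynamical localization and two-site spin-flipping tunneling of a spin-orbit-coupled atom at finite driving frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tight-binding model of a spin-orbit (SO) coupled atom in a sinusoidally shaken optical lattice with a time-periodic Zeeman field, without a high-frequency approximation. The known dynamical localization (DL) conditions for this model are perturbative. We prove that retuning cannot make them exact: at the first zero of the Bessel function $J_0$, every nonzero static or in-phase harmonic Zeeman field leaves ballistic spreading, at every frequency. We also prove that changing only the Zeeman waveform restores exact DL. The waveform is the normal derivative of a solution of the sinh-Gordon equation with a point source, on a planar domain fixed by the shaking. It is continuous, it exists for every frequency and SO coupling strength, and it gives two exactly flat quasienergy bands with any prescribed splitting. At one-photon resonance it produces a two-site spin-flipping Rabi oscillation whose leakage never grows with time. Off resonance it cancels tunneling to all orders, by a convergent construction with an explicit frequency threshold.
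\end{abstract}
\maketitle

\section{Introduction}

A periodic force can stop a quantum particle from spreading over a lattice. Dunlap and Kenkre showed that this happens in a nearest-neighbor chain when the ratio of the amplitude to the frequency of a sinusoidal force is a zero of $J_0$ \cite{DK}. The effect, called dynamical localization (DL), corresponds to a collapse of the quasienergy band \cite{Holthaus} and has been observed with cold atoms \cite{Lignier}. In that chain the condition is exact at every frequency. Exactness is easily lost, however. For a single band of general shape, Dignam and de Sterke found that it requires a discontinuous force \cite{Dignam}.

Synthetic spin-orbit (SO) coupling \cite{Lin}, which can be combined with an optical lattice \cite{Hamner}, raises the same issue in a different way. Spin-flipping hopping does not commute with the Zeeman field, so the evolution over a period is no longer given by the averaged Hamiltonian. DL in this setting was studied for a continuous model in Ref.~\cite{Kartashov} and by time averaging in Ref.~\cite{AS}. Luo \emph{et al.}~\cite{Luo} treated sinusoidal shaking together with a harmonic Zeeman field. At multiphoton resonance they found that the averaged chain breaks into dimers, and they used this to generate directed motion. Off resonance they found a second-order tunneling process and a condition that cancels it. These results hold to first and second order, respectively, in the ratio of hopping to frequency.

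Exactly flat Floquet bands are known when more parameters are driven, for instance in the two-rate protocols of Ref.~\cite{Banerjee}. The work closest to ours is that of Malikis and Cheianov \cite{MC}. They mapped the zero-curvature representation of the sinh-Gordon equation onto a driven Rice--Mele chain in order to build fast Thouless pumps. They also remarked that a closed path gives the identity propagator, and hence perfect DL. We use their mapping. In their protocols the magnitudes of the hopping amplitudes are modulated, and the closed-path solutions have degenerate bands with no dynamics from one period to the next.

In this work we keep the hopping constant and the shaking sinusoidal, as in Ref.~\cite{Luo}, and ask which Zeeman waveforms give exact DL. These constraints turn the mapping of Ref.~\cite{MC} into a Dirichlet problem. Adding a point source to that problem splits the two bands while keeping them exactly flat. We prove that solutions exist at every frequency, and we obtain from them nonperturbative counterparts of both the resonant and the off-resonant localization of Ref.~\cite{Luo}. We then prove that the harmonic waveform cannot achieve this. All results are analytical.

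\section{Model equation}

With $\hbar=1$, the Hamiltonian of Ref.~\cite{Luo} is
\begin{equation}
\hat H=\sum_n\Big[-\nu\big(\hat c_n^\dagger e^{-i\alpha\sigma_y}\hat c_{n+1}+{\rm h.c.}\big)
+nf_0\cos(\omega t)\,\hat c_n^\dagger\hat c_n+\frac{\Omega(t)}{2}\hat c_n^\dagger\sigma_z\hat c_n\Big].
\label{H}
\end{equation}
Here $\hat c_n=(\hat c_{n,\uparrow},\hat c_{n,\downarrow})^T$, $\nu>0$ is the hopping amplitude, $\alpha$ is the SO coupling strength, and $\Omega(t)$ has period $2\pi/\omega$. We consider one atom on the infinite chain and set
\begin{equation}
\tau=\omega t,\quad \chi=\frac{f_0}{\omega},\quad A(\tau)=\chi\sin\tau,\quad
b(\tau)=\frac{\Omega(t)}{\omega},\quad \epsilon=\frac{2\nu\sin\alpha}{\omega}.
\end{equation}
We assume $\epsilon\neq0$. Conjugation by $\sigma_z$ reverses its sign, so we take $\epsilon>0$.

Substituting $c_n=e^{in(k-A)}\psi$ for the two-component amplitude on site $n$ gives
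\begin{equation}
i\frac{d\psi}{d\tau}=\Big[-\frac{2\nu\cos\alpha}{\omega}\cos(k-A)+h\Big]\psi,\qquad
h=-\epsilon\sin(k-A)\,\sigma_y+\frac b2\,\sigma_z .
\label{bloch}
\end{equation}
Over one period the scalar term contributes the phase $\exp[4\pi i(\nu/\omega)\cos\alpha\,J_0(\chi)\cos k]$. For $\cos\alpha\ne0$, both bands can therefore be flat only if $J_0(\chi)=0$. From now on $\chi$ is the $l$th positive zero of $J_0$. It satisfies \cite{Watson}
\begin{equation}
\chi=(l-\tfrac14)\pi+d,\qquad 0<d<\pi/8 .
\label{zero}
\end{equation}
The Floquet operator is then the one-period propagator $M(k)\in SU(2)$ of $h$. By \emph{exact DL} we mean that ${\rm tr}\,M(k)$ is independent of $k$.

It is convenient to represent the shaking by a unit-speed plane curve, as is also done in the design of noise-canceling pulses \cite{Zeng}:
\begin{equation}
w(\tau)=x_1+ix_2=\int_0^\tau e^{iA(s)}ds,\qquad
h\,d\tau=\epsilon\,{\rm Im}(e^{-ik}dw)\,\sigma_y+\frac b2\,\sigma_z\,d\tau .
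\label{curve}
\end{equation}
The curve is closed, because $w(\tau+2\pi)-w(\tau)=2\pi J_0(\chi)=0$.

It also contains a convex loop. As $\tau$ grows from $0$, $x_1$ increases until $A=\pi/2$ and then decreases while $A\le\pi$. For $l=1$ we have $\chi<\pi$ and $x_1(\pi/2)=\frac\pi2J_0(\chi)=0$. For $l\ge2$, the value of $x_1$ at $A=\pi$ is $\int_0^\pi(\chi^2-\theta^2)^{-1/2}\cos\theta\,d\theta<0$. Thus $x_1$ has a first positive zero $\tau_*\le\pi/2$, with $\pi/2<A(\tau_*)<\pi$.

Since $w(-\tau)=-\overline{w(\tau)}$ and $x_2$ increases on $(0,\tau_*)$, the arc $|\tau|\le\tau_*$ is a simple counterclockwise loop. It bounds a convex teardrop-shaped domain $D$ with one corner, of interior angle $\beta=2A(\tau_*)-\pi<\pi$. The perimeter is at most $\pi$, so the area obeys $|D|\le\pi/4$. We start each period at $\tau=-\tau_*$.

\section{Sinh-Gordon equation and exact collapse of the quasienergy bands}

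Fix $w_0\in D$, and let $\varphi$ map $D$ conformally onto the unit disk, with $\varphi(w_0)=0$ and $\varphi(w(\tau_*))=1$. The Green function, Poisson kernel and conformal radius are
\begin{equation}
G=-\ln|\varphi|,\qquad P(\tau)=-\partial_nG(w(\tau))=\frac{d}{d\tau}\arg\varphi(w(\tau)),\qquad R=\frac1{|\varphi'(w_0)|},
\end{equation}
where $\partial_n$ is the outward normal derivative. We write $\mathcal G=(-\Delta)^{-1}$ for the Dirichlet inverse. It is positivity preserving, maps $L^p(D)$ into $H_0^1(D)$, and is compact from $L^p(D)$ to $C(\bar D)$ for every $p>1$ \cite{GT}.

Two elementary facts will be used repeatedly. First, the power series of $\varphi^{-1}$ shows that $\{G>s\}$ has area at most $|D|e^{-2s}$. For $0\le p<1$, rearrangement then gives
\begin{equation}
\int_De^{2pG}\le\frac{|D|}{1-p},\qquad
\|\mathcal Ge^{2pG}\|_\infty\le\frac{|D|}{2\pi}\int_0^1\Big(-\frac12\ln m\Big)m^{-p}dm\le\frac{1}{16(1-p)^2}.
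\label{green}
\end{equation}

Second, suppose a continuous function $z$ vanishes on $\partial D$ and has bounded Laplacian near $\partial D$. Then $z$ is $C^1$ up to $\partial D$, and $\nabla z=0$ at the corner. On the smooth part of the boundary this is standard \cite{GT}. At the corner, use polar coordinates about the bisector and the barrier $r^{s}\cos s'\theta$, with $1<s<s'<\min(2,\pi/\beta)$. This gives $|z|\le Cr^s$, and rescaled boundary estimates give $|\nabla z|\le Cr^{s-1}$. In particular, $|\varphi'|=e^{-G}|\nabla G|$ is bounded.

\subsection{Condition for collapse}

For $|a|<1$, consider the Dirichlet problem
\begin{equation}
\Delta u+2\epsilon^2\sinh2u=-2\pi a\,\delta_{w_0}\ \ \text{in }D,\qquad u=0\ \ \text{on }\partial D .
\label{SG}
\end{equation}
By a solution we mean $u=aG+v$, where $v\in C(\bar D)$ is real and
\begin{equation}
v=\Phi(v)\equiv2\epsilon^2\mathcal G\sinh(2aG+2v).
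\label{fix}
\end{equation}
By Eq.~(\ref{green}), the argument of $\mathcal G$ lies in $L^p$ for some $p>1$. Each solution defines a periodic Zeeman field,
\begin{equation}
b(\tau)=-\partial_nu(w(\tau))\ \ \text{for }|\tau|\le\tau_*,\qquad b(\tau)=0\ \ \text{for }\tau_*\le\tau\le2\pi-\tau_* .
\label{wave}
\end{equation}
This field is continuous, because $\nabla u$ vanishes at the corner.

\medskip\noindent\textbf{Theorem 1.} \emph{For the waveform (\ref{wave}), ${\rm tr}\,M(k)=2\cos\pi a$ for all $k$. The quasienergies are therefore exactly $\pm a\omega/2$ modulo $\omega$. If $0<|a|<1$, an atom starting at site $0$ satisfies, at all times and for all $m\geq1$,}
\begin{equation}
\Big(\sum_{|n|\ge m,\,\sigma}|c_{n,\sigma}(t)|^2\Big)^{1/2}\le\frac{2}{|\sin\pi a|}\,\frac{(8\pi\nu/\omega)^m}{m!}.
\label{tail}
\end{equation}

\noindent\emph{Proof.} Put $X_1+iX_2=e^{-ik}w$ and $\partial_j=\partial/\partial X_j$. We use the standard sinh-Gordon connection (see Ref.~\cite{MC}) in the form $\mathcal A=a_x\sigma_x+a_y\sigma_y+a_z\sigma_z$, with
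\begin{equation}
a_x=\epsilon\sinh u\,dX_1,\qquad a_y=\epsilon\cosh u\,dX_2,\qquad a_z=\tfrac12(\partial_2u\,dX_1-\partial_1u\,dX_2).
\end{equation}
The equation $d\psi=-i\mathcal A\psi$ is integrable when $da_z=2a_x\wedge a_y$ and its two cyclic permutations hold. The permutations hold identically. The remaining condition reads $-\frac12\Delta u=\epsilon^2\sinh2u$, which is Eq.~(\ref{SG}) away from $w_0$.

On $\partial D$ we have $u=0$ and $a_z=-\frac12\partial_nu\,d\tau$, so $\mathcal A=h\,d\tau$ by Eq.~(\ref{curve}). The propagator over $|\tau|\le\tau_*$ is thus the holonomy of $\mathcal A$ around $\partial D$. During the rest of the period $h$ is proportional to $\sigma_y$. Its integral there vanishes, because $w(2\pi-\tau_*)=w(\tau_*)$. Hence $M(k)$ equals this holonomy.

Since $\mathcal A$ is flat and continuous up to $\partial D$, $M(k)$ is conjugate to the holonomy around any small circle $|w-w_0|=r$. On that circle $a_x$ and $a_y$ have total size $O(r^{1-|a|})$, and
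\[
a_z=\frac a2\,d\theta+O\big((1+|\nabla v|)\,|dw|\big).
\]
Because $\nabla v\in L^2$, we have $\oint|\nabla v|\,|dw|\to0$ along some sequence $r\to0$. Along it the holonomy tends to $e^{-i\pi a\sigma_z}$, which proves the trace formula.

The Cayley--Hamilton theorem now gives, for every integer $N$,
\begin{equation}
M^N=\frac{\sin(N\pi a)\,M-\sin[(N-1)\pi a]}{\sin\pi a},
\end{equation}
with coefficients independent of $k$. The state at any time is therefore a combination of two states evolved for at most two periods. Expand those in powers of the hopping, whose norm is at most $2\nu$. Terms of order below $m$ do not reach distance $m$, and the remainder has norm at most $(2\nu\cdot4\pi/\omega)^m/m!$. This proves Eq.~(\ref{tail}). \hfill$\square$

\subsection{Existence at arbitrary frequency}

A vanishing field, or one instantaneous kick per period, gives flat bands trivially. The next result shows that continuous fields do so as well, however slow the drive.

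\medskip\noindent\textbf{Theorem 2.} \emph{Let $\epsilon>0$ be arbitrary. For every $0<|a|<1$, Eq.~(\ref{SG}) has a solution whenever $w_0$ is close enough to $\partial D$. For $a=0$ it has infinitely many solutions, which give distinct waveforms with $M(k)=1$.}

\medskip\noindent\emph{Proof.} Let $\Phi_0(v)=2\epsilon^2\mathcal G\sinh2v$, a compact odd map on $C(\bar D)$. Its fixed point $v=0$ is isolated. Otherwise there would be nonzero fixed points $v_j\to0$. By compactness, a subsequence of $v_j/\|v_j\|_\infty$ would converge uniformly to a nonzero Dirichlet eigenfunction $z$ with $-\Delta z=4\epsilon^2z$. Testing the equation for $v_j$ against $z$ gives $\int(\sinh2v_j-2v_j)z=0$. Dividing by $\|v_j\|_\infty^3$ gives $\int z^4=0$, a contradiction.

By Borsuk's theorem, the Leray--Schauder degree of $1-\Phi_0$ on a small ball about $0$ is therefore odd \cite{Deimling}. As $w_0\to\partial D$, $G\to0$ pointwise. Equation~(\ref{green}) supplies uniform integrability, so $e^{\pm2aG}\to1$ in $L^p$ for $1<p<1/|a|$. Hence $\Phi\to\Phi_0$ uniformly on the ball. For $w_0$ near $\partial D$ the degree of $1-\Phi$ is then also odd, and $\Phi$ has a fixed point.

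For $a=0$ we use the symmetric mountain pass theorem (Theorem 9.12 of Ref.~\cite{Rabinowitz}). It gives unbounded critical values for an even $C^1$ functional $I$ with $I(0)=0$, provided that:
(i) $I$ satisfies the Palais--Smale condition;
(ii) $I$ has a positive lower bound on a sphere in a subspace of finite codimension;
(iii) $I\le0$ outside a bounded set in each finite-dimensional subspace.

Take
\[
I(u)=\int_D\Big[\tfrac12|\nabla u|^2-\epsilon^2(\cosh2u-1)\Big]\quad\text{on }H_0^1(D).
\]
Trudinger's inequality \cite{GT} makes $u\mapsto\sinh2u$ continuous and compact from $H_0^1$ to $L^2$. Together with $I(u)-\frac14I'(u)u\ge\frac14\|\nabla u\|_2^2-C$, this gives (i). Condition (ii) holds on a small sphere orthogonal to the eigenfunctions with eigenvalue at most $4\epsilon^2$. Condition (iii) follows from superquadratic growth. The critical points solve Eq.~(\ref{fix}). By unique continuation, distinct solutions have distinct normal derivatives. \hfill$\square$

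\section{Two-site spin-flipping tunneling and frozen dynamics}

We now identify the solutions that correspond to the two regimes of Ref.~\cite{Luo}. In both cases $w_0$ is an arbitrary fixed point of $D$. The function $P$ is extended by zero to the rest of the period.

\subsection{Case I: one-photon resonance}

\noindent\textbf{Theorem 3.} \emph{For all sufficiently small $\epsilon$ there is a solution with $a=1-\gamma$, $\gamma=\epsilon R+O(\epsilon^3)$, and $b=P+O(\epsilon^2)$ uniformly. The mean Zeeman field is thus $\omega[1+O(\epsilon^2)]$. For every $N$,}
\begin{equation}
M^N=(-1)^N\big[\cos(N\pi\gamma)-i\sin(N\pi\gamma)\,F(k)\big],\qquad
F(k)=\begin{pmatrix}0&e^{i(k+\vartheta)}\\ e^{-i(k+\vartheta)}&0\end{pmatrix}+O(\epsilon).
\label{rabi}
\end{equation}
\emph{Here $\vartheta$ is a constant, $F$ is independent of $N$, and the error is uniform in real $k$.}

\medskip\noindent\emph{Proof.} Define
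\[
q=1+\big|1-R^2|\varphi'|^2\big|e^{2G}.
\]
Since $q\le C/|w-w_0|$, the function $\zeta=\mathcal Gq$ is bounded and nonnegative, with bounded normal derivative. Put
\[
B=e^{4\epsilon^2\|\zeta\|_\infty},\qquad \gamma=\epsilon R\sqrt B,
\]
and take $\epsilon$ so small that $B\le2$ and $\gamma<1$.

For $c\ge0$ let
\begin{equation}
u_c=G+\ln\frac{\cosh c}{\cosh(\gamma G+c)} .
\end{equation}
Then $aG\le u_c\le u_0\le G$, and $u_c-aG$ is continuous on $\bar D$. Using $|\nabla G|^2=|\varphi'|^2e^{2G}$, we find
\begin{equation}
-\Delta(u_c-aG)=\frac{\gamma^2}{\cosh^2c}|\varphi'|^2e^{2u_c},\qquad
\big|1-R^2|\varphi'|^2\big|e^{2u_c}\le q-1 .
\label{liou}
\end{equation}

Choose $\cosh c=B$, and set $u^+=u_0+2\epsilon^2\zeta$ and $u^-=u_c-2\epsilon^2\zeta$. Equation~(\ref{liou}) gives
\begin{align*}
2\epsilon^2\sinh2u^+&\le\epsilon^2Be^{2u_0}\le\gamma^2|\varphi'|^2e^{2u_0}+2\epsilon^2q=-\Delta(u^+-aG),\\
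2\epsilon^2\sinh2u^-&\ge\frac{\epsilon^2}{B}e^{2u_c}-2\epsilon^2\ge\frac{\epsilon^2R^2}{B}|\varphi'|^2e^{2u_c}-2\epsilon^2q=-\Delta(u^--aG).
\end{align*}
The map $\Phi$ is order preserving and compact. Its iterates, started from $u^--aG$, therefore increase to a fixed point with $u^-\le u\le u^+$.

All three functions vanish on $\partial D$, so their inward derivatives are ordered in the same way. We have $-\partial_nu_c=(1-\gamma\tanh c)P$ and $c=O(\epsilon)$. Hence $b=P+O(\epsilon^2)$.

Let $\Theta(\tau)=\int_{-\tau_*}^\tau b$. On the loop, $e^{i\Theta}=\varphi(w)+O(\epsilon^2)$ and $\Theta(\tau_*)=2\pi+O(\epsilon^2)$. In the frame rotating with $e^{-i\Theta\sigma_z/2}$, the upper right element of $\int h\,d\tau$ is, up to $O(\epsilon^3)$,
\begin{equation}
\frac\epsilon2\Big(e^{ik}\oint\varphi\,d\bar w-e^{-ik}\oint\varphi\,dw\Big)=\pi\epsilon R\,e^{i(k+\vartheta)}.
\label{cauchy}
\end{equation}
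The second integral vanishes by Cauchy's theorem. The first is the complex conjugate of $\oint dw/\varphi=2\pi i/\varphi'(w_0)$. Hence $M=-1+i\pi\epsilon RF_0+O(\epsilon^2)$, where $F_0$ is the matrix displayed in Eq.~(\ref{rabi}).

By Theorem 1, we also have exactly $M=-(\cos\pi\gamma-i\sin\pi\gamma\,F)$ with $F^2=1$. Comparing the two expressions gives $F=F_0+O(\epsilon)$, and taking powers gives Eq.~(\ref{rabi}). \hfill$\square$

\medskip
The operator $F_0$ exchanges $|n,\uparrow\rangle$ and $|n+1,\downarrow\rangle$. After any number of periods, an atom prepared in $|n,\uparrow\rangle$ therefore has
\begin{equation}
|c_{n,\uparrow}|^2=\cos^2(N\pi\gamma)+O(\epsilon),\qquad |c_{n+1,\downarrow}|^2=\sin^2(N\pi\gamma)+O(\epsilon).
\end{equation}
The probability outside the dimer is $O(\epsilon^2)$, \emph{uniformly in $N$}.

The dimer coupling is $\gamma\omega/2\simeq\nu R\sin\alpha$. Thus Cauchy's theorem replaces the Bessel zero that closes one bond in Ref.~\cite{Luo}, and the conformal radius replaces the Bessel factor on the other bond. The solution $-u$ reverses the sign of $b$ and gives the opposite dimerization, between $|n,\uparrow\rangle$ and $|n-1,\downarrow\rangle$.

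\subsection{Case II: off resonance}

\noindent\textbf{Theorem 4.} \emph{Suppose $\epsilon\le1-|a|$, that is, $\omega\ge2\nu|\sin\alpha|/(1-|a|)$. Then the iteration $v_{j+1}=\Phi(v_j)$, $v_0=0$, converges to a solution, and the uniform error falls by at least a factor of three at each step. The waveform obeys}
\begin{equation}
\int_0^{2\pi}|b-aP|\,d\tau\le\frac{1.1\,\epsilon^2}{1-|a|}.
\label{L1}
\end{equation}

\noindent\emph{Proof.} On the ball $\|v\|_\infty\le1/8$, both $2|\sinh(2aG+2v)|$ and $\cosh(2aG+2v)$ are at most $e^{1/4}e^{2|a|G}$. By Eq.~(\ref{green}), $\|\Phi(v)\|_\infty\le e^{1/4}/16<1/8$, and $\Phi$ has Lipschitz constant at most $e^{1/4}/4<1/3$. Finally,
\[
\oint|\partial_nv|\le\int_D|\Delta v|\le\frac{\epsilon^2e^{1/4}|D|}{1-|a|},
\]
and $|D|\le\pi/4$ gives Eq.~(\ref{L1}). \hfill$\square$

\medskip
The mean field $\omega[a+O(\epsilon^2)]$ depends continuously on $a$. Every prescribed mean in $(-\omega,\omega)$ is therefore attained when $\epsilon$ is small enough.

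For fixed $0<|a|<1$ we have $M=e^{-i\pi a\sigma_z}+O(\epsilon)$. The argument used for Eq.~(\ref{rabi}) then gives $M^N=e^{-iN\pi a\sigma_z}+O(\epsilon)$, uniformly in $N$. The atom stays on its site, with its spin along $z$ unchanged, up to a small amplitude that never grows. The second-order tunneling of Ref.~\cite{Luo} is canceled together with all higher orders.

\section{Residual tunneling under harmonic Zeeman modulation}

It remains to ask whether a new waveform is needed at all. We return to the field of Ref.~\cite{Luo},
\[
b=b_0+\eta\cos\tau,\qquad b_0=\Omega_0/\omega,\qquad \eta=\Omega_1/\omega .
\]

\noindent\textbf{Theorem 5.} \emph{Let $\epsilon>0$ and $(b_0,\eta)\ne(0,0)$. At the first zero of $J_0$, ${\rm tr}\,M(k)$ is not constant. At the $l$th zero the same holds, except possibly at the finitely many points}
\begin{equation}
|b_0|=\frac{|\eta|}{\chi}=\frac jl,\qquad \epsilon^2=1-\frac{j^2}{l^2},\qquad j=1,\dots,l-1 .
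\label{exc}
\end{equation}
\emph{Whenever the trace is not constant, the quasienergy spectrum is purely absolutely continuous, and an atom starting on one site spreads ballistically.}

\medskip\noindent\emph{Proof.} The trace is an entire function of $k$, so it suffices to show that it is unbounded for complex $k$. This use of complex quasimomentum goes back to Thomas \cite{Thomas}.

Rotate the spin basis so that $(\sigma_x,\sigma_y,\sigma_z)$ become the standard matrices $(\sigma_2,\sigma_3,\sigma_1)$, and put $\lambda=-\frac\epsilon2e^{-ik}$. Then
\begin{equation}
\frac{d\psi}{d\tau}=\Big[\Big(\lambda e^{iA}-\frac{\epsilon^2}{4\lambda}e^{-iA}\Big)\sigma_3-\frac{ib}2\sigma_1\Big]\psi .
\label{cx}
\end{equation}
We take $\lambda=\rho Ye^Ye^{i(l-1/2)\pi}$, where $\rho$ is a large fixed constant and $Y\to\infty$.

Let $Q$ be the propagator from $\tau=-\pi/2$ to $\pi/2$, and let $\mathcal C=\{\psi:|\psi_2|\le|\psi_1|\}$. The main task is to prove that
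\begin{equation}
|\det(Qv,v')|\ge L\,\|v\|\,\|v'\|\quad\text{for all }v,v'\in\mathcal C,\qquad L\to\infty\ \text{as }Y\to\infty.
\label{key}
\end{equation}

\emph{Step 1: deformation of the time path.} The coefficients of Eq.~(\ref{cx}) are entire in $\tau$, so the path may be deformed. We use the two arcs
\[
\tau_\mp(s)=\mp\frac\pi2\pm\arctan(\sinh s)+is,\qquad s\ge0 .
\]
On them $y\equiv-iA=r\pm i\chi$, with $r=\chi\sinh s\tanh s$. We stop both arcs at $r=Y$ and join their ends by the segment ${\rm Re}\,y=Y$.

Let $S(y)=\chi\cos\tau=\sqrt{\chi^2+y^2}$, so that $d\tau=i\,dy/S$. Define
\begin{equation}
g(y)=\int_0^\infty\frac{e^{-x}dx}{S(y+x)},\qquad Z=-i\lambda e^{-y}g(y).
\end{equation}
Then $dZ=\lambda e^{iA}d\tau$, and Eq.~(\ref{cx}) becomes exactly
\begin{equation}
\frac{d\psi}{dZ}=\Big[\Big(1+\frac\Gamma{Z^2}\Big)\sigma_3-\frac KZ\sigma_1\Big]\psi,\qquad
K=\frac{bg}2,\quad\Gamma=\frac{\epsilon^2g^2}4 .
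\label{Zeq}
\end{equation}
On the path $|g|\le C/(1+r)$ and $|b|\le C(1+r)$, so $K$ and $\Gamma$ are bounded. With $\kappa=\eta/2\chi$, integration by parts gives, for large ${\rm Re}\,y$ and bounded ${\rm Im}\,y$,
\begin{equation}
K=\kappa+\frac{b_0/2-\kappa}{y}+\frac{2\kappa-b_0/2}{y^2}+O(y^{-3}),\qquad\Gamma=\frac{\epsilon^2}{4y^2}+O(y^{-3}).
\label{exp}
\end{equation}

On the arcs, $dZ=\lambda e^{-r\mp i\chi}(i\pm{\rm sech}\,s)\,ds$. By Eq.~(\ref{zero}), $\arg dZ$ lies modulo $2\pi$ in $[-d,\pi/4-d)$ on $\tau_-$, and in $(d-\pi/4,d]$ on $\tau_+$. Since $Z\to0$ as $s\to\infty$, the same holds for $\arg(-Z)$. It follows that $|Z|$ decreases along each arc, from a value of order $|\lambda|$ to $\rho+o(1)$.

Along the joining segment $\arg Z$ increases by $2\chi+o(1)$. The two arcs therefore lie in the sectors of half-width $\pi/4$ centered on $\arg Z=-\pi$ and $\arg Z=(2l-1)\pi$, respectively.

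\emph{Step 2: evolution along the arcs.} Fix $\rho$ so that $|K/Z|,|\Gamma/Z^2|\le1/10$ whenever $|Z|\ge\rho/2$. The ratio $m=\psi_2/\psi_1$ obeys
\begin{equation}
\frac{dm}{dZ}=-2\Big(1+\frac\Gamma{Z^2}\Big)m-\frac KZ(1-m^2).
\end{equation}
Since ${\rm Re}\,dZ\ge0.7\,|dZ|$, three facts follow as $s$ increases. The disk $|m|\le1$ is invariant. Two solutions in this disk approach each other at least as fast as $\exp(-\int|dZ|)$. Finally, $d\ln|\psi_1|\ge|dZ|/2$.

Now freeze $K$ and $\Gamma$ in Eq.~(\ref{Zeq}) at their values for $y=Y$. By the standard theory of an irregular singular point of rank one \cite{Wasow}, the frozen equation has a solution
\[
\xi\sim e^Z(1,0)^T\quad\text{as }Z\to\infty,\qquad |\arg Z+\pi|<3\pi/2,
\]
which depends continuously on $K$ and $\Gamma$. Let $\tilde\xi(Z)=\xi(Ze^{-2\pi il})$. Invariance of the disk along incoming rays shows that $\xi\in\mathcal C$ on $\tau_-$ and $\tilde\xi\in\mathcal C$ on $\tau_+$.

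On the part of the path where $|Z|\le Y$ we have $|y-Y|=O(\ln Y)$. By Eq.~(\ref{exp}), freezing changes the coefficients there by $O(e_Y)$, where
\[
e_Y=Y^{-2}\ln Y\ \ \text{if }b_0\ne2\kappa,\qquad e_Y=Y^{-3}\ln Y\ \ \text{if }b_0=2\kappa .
\]

Let $\psi^\mp$ be the solutions with unit initial vectors $v,v'\in\mathcal C$ at $\tau=\mp\pi/2$. At the ends of their respective arcs, $|\psi_1^\mp|\ge ce^{c|\lambda|}$ for some $c>0$. By the contraction property, their ratios $m$ there differ from those of $\xi$ and $\tilde\xi$ by $O(e_Y+e^{-Y})$. The joining segment has bounded length in $Z$ and adds another error $O(e_Y)$. The Wronskian is conserved, so
\begin{equation}
\det(Qv,v')=\psi_1^-\psi_1^+\Big[\frac{W}{\xi_1\tilde\xi_1}+O(e_Y)\Big],\qquad W=\det(\xi,\tilde\xi).
\label{wr}
\end{equation}
Here each first component is evaluated at the end of its own arc, and $\xi_1\tilde\xi_1$ is bounded and nonzero.

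\emph{Step 3: the Wronskian $W$.} The map $(\Sigma\psi)(Z)=\sigma_1\psi(Ze^{i\pi})$ acts on solutions of the frozen equation and has determinant $-1$. Write its eigenvalues as $e^{-i\pi\mu}$ and $-e^{i\pi\mu}$. The asymptotic forms give $\det(\xi,\Sigma\xi)=1$, and $\tilde\xi=\Sigma^{-2l}\xi$. The Cayley--Hamilton theorem then yields
\begin{equation}
W=i\,\frac{\sin2\pi l\mu}{\cos\pi\mu},
\label{W}
\end{equation}
extended by continuity where the denominator vanishes. The zeros of this function are simple. They lie where $2l\mu$ is an integer and $2\mu$ is not an odd integer.

To find $\mu$, insert the series $Z^{-\mu}\sum_nc_nZ^n$, with the even terms forming $\psi_1+\psi_2$ and the odd terms forming $\psi_1-\psi_2$. This gives
\[
[n-\mu+(-1)^nK]\,c_n=c_{n-1}+\Gamma c_{n+1}.
\]
For $\Gamma=0$ we may take $\mu=K$. If $2K$ is not odd, the eigenvalues of $\Sigma$ are distinct and depend analytically on $\Gamma$. The equations for $n=0,\pm1$ then give
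\begin{equation}
\mu=K+\frac{4K\Gamma}{4K^2-1}+O(\Gamma^2).
\label{mu}
\end{equation}

If $\kappa$ is not a zero of the function (\ref{W}), then $W$ has a nonzero limit as $Y\to\infty$. If it is a zero, Eqs.~(\ref{exp}) and (\ref{mu}) give
\begin{equation}
\mu-\kappa=
\begin{cases}
(b_0/2-\kappa)\,Y^{-1}+O(Y^{-2}),&b_0\ne2\kappa,\\[4pt]
\dfrac{\kappa\,(4\kappa^2-1+\epsilon^2)}{4\kappa^2-1}\,Y^{-2}+O(Y^{-3}),&b_0=2\kappa .
\end{cases}
\end{equation}
The last leading coefficient vanishes only for $b_0=\eta=0$ or at a point (\ref{exc}). In every other case $|W|\ge cY^{-2}$ and $e_Y/|W|\to0$. Equation~(\ref{wr}) then proves Eq.~(\ref{key}).

\emph{Step 4: the full period.} Equation~(\ref{key}) implies that $Q$ maps $\mathcal C$ into the complementary cone $\sigma_2\mathcal C$ and expands lengths by at least $L$. Since $\det Q=1$, the same holds for $Q^{-1}$.

The substitution $\tau\to\pi-\tau$ shows that the propagator from $\pi/2$ to $3\pi/2$ is $\sigma_2\tilde Q^{-1}\sigma_2$, where $\tilde Q$ is $Q$ with $\eta\to-\eta$. Our hypotheses are unchanged by this sign reversal. The full-period propagator therefore maps $\mathcal C$ into itself and expands lengths by at least $L^2$.

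The directions in $\mathcal C$ form a closed disk, so one of them is fixed. The corresponding eigenvalue has modulus at least $L^2$, and the determinant is $1$. Hence the trace is unbounded.

For real $k$, the eigenvalues $e^{\mp i\theta(k)}$ of $M(k)$ and their orthogonal projectors can be chosen analytic \cite{Kato}. Since $\theta$ is not constant, the spectrum is purely absolutely continuous. For any unit spinor $v$ we have $\|\partial_kM^Nv\|=N|\theta'(k)|+O(1)$. An atom starting on one site therefore satisfies
\begin{equation}
\lim_{N\to\infty}\frac{\langle n^2\rangle}{N^2}=\frac1{2\pi}\int_{-\pi}^{\pi}\theta'(k)^2\,dk>0 .
\end{equation}
This completes the proof. \hfill$\square$

\medskip
None of the parameter sets used in Ref.~\cite{Luo} is of the form (\ref{exc}). The band collapses found there are thus good approximations at high frequency, but the atom eventually leaves the dimer or the initial site.

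\section{Conclusions}

We have examined DL of an SO-coupled atom under sinusoidal shaking at finite frequency. At the first zero of $J_0$, no nonzero Zeeman field $\Omega_0+\Omega_1\cos\omega t$ collapses the quasienergy bands exactly. Continuous waveforms obtained from the Dirichlet problem (\ref{SG}) do so at every frequency, with a splitting set by the strength of the point source. They include a resonant two-site Rabi oscillation and an off-resonant frozen regime, and in both the error stays small for all times.

Several questions remain open. The resonant solution was constructed only for the one-photon resonance. The finitely many points (\ref{exc}) at the higher zeros of $J_0$ are undecided. Alternating the two dimerizations gives directed motion as in Ref.~\cite{Luo}, but with an amplitude error $O(\epsilon)$ per step, so we do not claim an exact ratchet.

In an experiment, the lattice and its shaking would be those of Ref.~\cite{Luo}. Only the time dependence of the Raman coupling would change, and modulation of this coupling has been demonstrated \cite{JG}. For $\omega\gg\nu$, the waveform is the Poisson kernel of a fixed domain, multiplied by a constant, up to corrections of order $\epsilon^2$. Higher bands, longer-range hopping and interactions lie outside the model (\ref{H}) and will limit the localization time in practice.

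\end{document}
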